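\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\Prism}{\boldsymbol{\Delta}}
\newcommand{\qCRIS}{q\text{-}\mathrm{CRIS}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Cartier transform through two prismatic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

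\maketitle

\begin{abstract}
We give a short proof of the theorem of Gros, Le Stum and Quir\'os that relates prismatic crystals, $q$-crystals and twisted connections of levels $-1$ and $0$ by four equivalences compatible with cohomology. Both kinds of connections describe the same prismatic crystals, evaluated on two different coverings. The computation behind this takes place in a polynomial ring in one variable and only concerns leading coefficients.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Michel Gros, Bernard Le Stum and Adolfo Quir\'os proved in theorem 5.5 of \cite{GLQ23} that, in the presence of an \'etale coordinate, there is a commutative square of equivalences of the following kind. The top arrow is the Cartier transform, from crystals on the prismatic site of Bhargav Bhatt and Peter Scholze (\cite{BS22}) to crystals on their $q$-crystalline site. The vertical arrows attach a twisted connection to a crystal. The bottom arrow raises the level of a connection from $-1$ to $0$. They also showed that each arrow respects cohomology. Our purpose is to prove all this again (theorem \ref{main}), with no additional hypothesis and with far fewer tools.

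The original proof rests on a flatness theorem for $\delta$-envelopes, obtained with simplicial resolutions, on the identification of two envelopes with rings of twisted divided polynomials (\cite{GLQ20}, \cite{GLQ22}), and on a Frobenius descent theorem for twisted connections (\cite{GLQ22}, theorem 4.8). Other proofs are known for the individual arrows. Andre Chatzistamatiou treats $q$-crystals in \cite{Cha20}, starting from the $q$-PD-envelopes of \cite{BS22}, lemma 16.10. Kimihiko Li obtains the top arrow in \cite{Li21} from an equivalence of topoi, which requires the prismatic envelopes of \cite{BS22}, proposition 3.13. The work closest to ours is that of Takeshi Tsuji (\cite{Tsu24}), following his article \cite{MT20} with Matthew Morrow. He describes prismatic crystals and their cohomology by extending twisted derivations to prismatic envelopes, constructing divided powers modulo $q-1$, and reducing to the crystalline Poincar\'e lemma. Related results obtained by means of stacks are surveyed in \cite{Bha26}. These other works allow any dimension, whereas we stay in dimension one, as does \cite{GLQ23}.

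Our proof is shorter for two reasons. First, a single elementary computation gives the flatness of the envelopes, their twisted derivations and the Poincar\'e lemma, in both levels and over any prism. It uses no divided powers, no $q$-binomial identity and no general theorem on envelopes. Second, we work on the prismatic site alone. The two levels correspond to two coverings of its final object, and one argument describes crystals in terms of either covering. Frobenius descent and the Cartier equivalence are then corollaries and need no proofs of their own.

The text is arranged as follows. Section \ref{sec1} fixes the definitions, lists the standard facts that we use, and replaces the $q$-crystalline site with a full subcategory of the prismatic site (lemma \ref{nyg}). Section \ref{sec2} contains the computation (proposition \ref{key}), and section \ref{sec3} translates it into a statement about coproducts of prisms. In section \ref{sec4}, we deduce the description of crystals and of their cohomology. The square is assembled in section \ref{sec5}. Ideas taken from earlier work are credited in remarks along the way.

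A prime $p$ is fixed once and for all, and $p=2$ is allowed.

\textbf{Caveat:} Morphisms in our sites are written in the direction of ring maps. Presheaves are therefore covariant functors, and we speak of coproducts rather than products. All sites are taken in a fixed universe.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sites and connections} \label{sec1}

We introduce the four categories to be compared.

Let $\Lambda := \mathbb Z[q]_{(p,q-1)}$, with maximal ideal $\fm$ and with the $\delta$-structure given by $\delta(q)=0$. We write $\phi(f) = f^p+p\delta(f)$, $(n)_q := 1+q+\cdots+q^{n-1}$ and $d := (p)_q$. Since $\phi(d) \equiv p \bmod d$ and $\Lambda/d$ has no $p$-torsion, we have
\begin{equation} \label{dist}
\delta(d) \equiv 1 \mod d.
\end{equation}
All topologies are $\fm$-adic, or equivalently $(p,d)$-adic, and completions are classical.

\subsection*{Prisms and crystals}

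By a \emph{prism} we mean a complete $\delta$-$\Lambda$-algebra $B$ without $d$-torsion such that $B/dB$ has bounded $p^\infty$-torsion. The ideal $dB$ is then closed. A \emph{covering} is a morphism of prisms which is $(p,d)$-completely faithfully flat. We need two standard facts.

\begin{enumerate}
\item[(A)] If $B$ is a prism and $P$ is a $\delta$-$B$-algebra that has a nonempty basis as a $B$-module, then $\widehat P$ is a prism and $B \to \widehat P$ is a covering. Coverings are stable under completed base change. (See \cite{BS22}, lemma 3.7 and corollary 3.12.)
\item[(B)] Finite projective modules satisfy effective descent along a covering $B \to B_1$, and the \v Cech complex of a finite projective $B$-module is a resolution of this module. (This is faithfully flat descent modulo $\fm^n$, followed by passage to the limit; see \cite{Sta}, Tags 023M, 023N and 0D4B.)
\end{enumerate}

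A \emph{$q$-PD-pair} is a prism $B$ together with a closed ideal $J$ such that $\phi(f)-d\delta(f) \in dJ$ for all $f \in J$. Such an ideal is contained in the closed ideal $\fN_B := \phi^{-1}(dB)$. Moreover, $(B,\fN_B)$ is itself a $q$-PD-pair. Indeed, if $\phi(f)=dg$, then $\phi(f)-d\delta(f) = d(g-\delta(f))$, and \eqref{dist} gives
\[
\phi(g-\delta(f)) = \phi(g)-\delta(dg) = (1-\delta(d))\phi(g)-d^p\delta(g) \in dB.
\]

We fix a morphism of $q$-PD-pairs $(R,\mathfrak r) \to (A,\mathfrak a)$ and a topologically \'etale coordinate $x \in A$ with $\delta(x)=0$. Thus $A/\fm^nA$ is \'etale over $(R/\fm^nR)[x]$ for all $n$. The $\delta$-$R$-algebra $A' := R \,\widehat\otimes_{\phi,R}\, A$ has the coordinate $x' := 1 \otimes x$. The relative Frobenius $F : A' \to A$, $r \otimes a \mapsto r\phi(a)$, induces an isomorphism
\begin{equation} \label{root}
A'[z]/(z^p-x') \simeq A, \quad z \mapsto x,
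\end{equation}
because both sides are topologically \'etale over $R[z]$ and, modulo $\fm$, the map is the relative Frobenius of an \'etale algebra. In particular, $A'$ is a direct summand of $A$ and is a prism. We put $\mathcal X := \mathrm{Spf}(A/\mathfrak a)$ and $\mathcal X' := \mathrm{Spf}(A'/dA')$.

An object of the \emph{prismatic site} $\Prism$ of $\mathcal X'/R$ is a prism $B$ over $R$ with an $R$-algebra map $\beta : A' \to B/dB$. Both $A'$ and, by means of $F$, $A$ are objects of $\Prism$. An object of the \emph{$q$-crystalline site} $\qCRIS$ of $\mathcal X/R$ is a $q$-PD-pair $(B,J)$ over $(R,\mathfrak r)$ with an $R$-algebra map $\alpha : A/\mathfrak a \to B/J$. Its coverings are given by the coverings $B \to B_1$, where $B_1$ carries the closure of $JB_1$.

Let $\cT$ be a full subcategory of one of these sites. A \emph{crystal} on $\cT$ is a presheaf $E$ of finite projective $B$-modules $E_B$ such that $B_1 \otimes_B E_B \to E_{B_1}$ is bijective for every morphism $B \to B_1$. These are the locally finite free crystals of \cite{GLQ23}, and they form a category $\Cr(\cT)$.

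We denote by $\RG(\cT,-)$ the derived functor of $\Gamma(\cT,-) = \varprojlim_{\cT}$ on \emph{presheaves} of $R$-modules. For a crystal on either site, this is also its cohomology as a sheaf. Indeed, by (B) and Cartan's criterion (\cite{Sta}, Tag 03F9), a crystal is a sheaf with no higher cohomology on any object.

\subsection*{Cartier transform}

The \emph{Cartier transform} is the pullback $C^{-1}E := E \circ C$ along the functor
\[
C : \qCRIS \to \Prism, \quad (B,J,\alpha) \mapsto (B,\beta), \qquad \beta(r \otimes a) := r\phi(\alpha(a)).
\]
Let $\cS \subset \Prism$ be the full subcategory of those $(B,\beta)$ for which $\beta(1 \otimes A)$ lies in the image of $\phi : B \to B/dB$. It contains the image of $C$, and in particular $A$. If $B \in \cS$ and there is a morphism $B \to B_1$ in $\Prism$, then $B_1 \in \cS$.

\begin{lem} \label{nyg}
The functor $C^{-1} : \Cr(\cS) \to \Cr(\qCRIS)$ is an equivalence, and it induces isomorphisms $\RG(\cS,E) \simeq \RG(\qCRIS,C^{-1}E)$.
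\end{lem}

\begin{proof}
Let $(B,\beta) \in \cS$. Since $\phi : B/\fN_B \to B/dB$ is injective, there is a unique $R$-algebra map $\alpha : A \to B/\fN_B$ with $\phi(\alpha(a)) = \beta(1 \otimes a)$. It vanishes on $\mathfrak a$: if $a \in \mathfrak a$, then $F(1\otimes a) \in dA$, so that $1 \otimes a \in dA'$ by \eqref{root}. We obtain a functor
\[
N : \cS \to \qCRIS, \quad (B,\beta) \mapsto (B,\fN_B,\alpha).
\]
We have $CN = \Id$, and the inclusions $J \subset \fN_B$ define $\eta : \Id \to NC$. As $\eta$ is the identity on rings, crystals turn it into an isomorphism. Hence $N^{-1}$ is a quasi-inverse of $C^{-1}$ on crystals.

Since $C\eta$ and $\eta N$ are identities, $\eta$ makes $C^{-1}$ right adjoint to $N^{-1}$ on presheaves. Both functors are exact and $N^{-1}$ preserves constant presheaves. Therefore $C^{-1}$ preserves injective resolutions and global sections.
\end{proof}

\begin{rmk}
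The use of $\fN_B$ comes from \cite{Li21}, and the adjunction appears in section 1 of \cite{GLQ23}. Our $\cS$ plays the role of their prismatic site of level $1$.
\end{rmk}

\subsection*{Twisted connections}

A \emph{twisted derivation} of a $\Lambda$-algebra $B$ \emph{along} $u \in B$ is a $\Lambda$-linear map $\nabla : B \to B$ such that $\nabla(1)=0$ and
\[
\nabla(fg) = \nabla(f)g+\sigma(f)\nabla(g), \quad \text{where } \sigma := \Id+(q-1)u\nabla.
\]
As observed in \cite{Tsu24}, this means that $f \mapsto f+\nabla(f)\epsilon$ is a $\Lambda$-algebra map from $B$ to $B[\epsilon]/(\epsilon^2-(q-1)u\epsilon)$.

Let $(U,u)$ be either $(A',x')$ or $(A,x)$. Our last standard fact is the lifting property of \'etale maps.

\begin{enumerate}
\item[(C)] Let $B$ be a complete $R$-algebra and $I$ a closed ideal which is nilpotent modulo $\fm$. The lifts $f : U \to B$ of an $R$-algebra map $U \to B/I$ correspond bijectively to the lifts of the image of $u$. If $B$ is a $\delta$-$R$-algebra, then $f$ commutes with $\delta$ if and only if $\delta(f(u))=0$.
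\end{enumerate}

For the last assertion, apply uniqueness of lifts to the ring maps $(f,f\delta)$ and $(f,\delta f)$ from $U$ to the Witt vectors of length two of $B/\fm^nB$.

By (C), applied with $I=(\epsilon)$, there are unique $R$-linear twisted derivations $\theta$ of $A'$ along $x'$ and $\partial$ of $A$ along $x$ such that
\[
\theta(x')=d \quad \text{and} \quad \partial(x)=1.
\]
Thus $\sigma(x')=q^px'$ and $\sigma(x)=qx$. In the usual notation, $\theta = (p)_q\partial_{q^p}$ and $\partial=\partial_q$. From now on, $(U,u,\nabla)$ stands for either $(A',x',\theta)$ or $(A,x,\partial)$.

\begin{dfn}
A \emph{twisted connection} on a $U$-module $M$ is an $R$-linear map $\nabla_M : M \to M$ such that
\[
\forall a \in U, \ \forall s \in M, \quad \nabla_M(as) = \nabla(a)s+\sigma(a)\nabla_M(s).
\]
It is \emph{topologically quasi-nilpotent} if $\nabla_M^n(s) \to 0$ for all $s \in M$. We denote by $\MIC(U)$ the category of finite projective $U$-modules with a topologically quasi-nilpotent twisted connection.
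\end{dfn}

These are the connections of level $-1$ (for $U=A'$) and of level $0$ (for $U=A$) of \cite{GLQ23}, the module of differentials being trivialized by the coordinate. The de Rham complex of $M$ is $[\nabla_M : M \to M]$, in degrees $0$ and $1$. The \emph{level raising functor} $F^*$ sends $(M',\theta_{M'})$ to $M := A \otimes_{A'} M'$ with the twisted connection determined by
\begin{equation} \label{raise}
\partial_M(1 \otimes s) = x^{p-1} \otimes \theta_{M'}(s).
\end{equation}
The fact that this defines a functor $\MIC(A') \to \MIC(A)$ will also come out of our proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Envelopes and leading coefficients} \label{sec2}

Nothing is completed in this section. We let $B$ be any $\delta$-$\Lambda$-algebra and $b$ any element of $B$. The free $\delta$-$B$-algebra on one generator $w$ is $B[w]^\delta = B[w_0,w_1,\ldots]$, with $w_r := \delta^r(w)$.

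\begin{dfn}
We put $y := b+dw$ and
\[
P := B[w]^\delta/(\delta(y),\delta^2(y),\ldots), \qquad Q := P[z]/(z^p-y).
\]
\end{dfn}

Thus $P$ is the universal $\delta$-$B$-algebra with an element $w$ such that $\delta(b+dw)=0$. We make $Q$ a $\delta$-$P$-algebra by setting $\delta(z)=0$. This is possible because the difference of two elements killed by $\delta$ generates a $\delta$-ideal. Both rings commute with base change in $B$. Replacing $b$ with $b+dc$ changes them by a canonical isomorphism, which replaces $w$ with $w-c$ and preserves $y$ and $z$.

If $n = \sum n_rp^r$ with $0 \le n_r < p$, we write $m_n := \prod_r w_r^{n_r}$.

\begin{lem} \label{span}
The monomials $m_n$ generate the $B$-module $P$.
\end{lem}

\begin{proof}
Give weight $p^r$ to $w_r$ and weight $0$ to $B$. By the sum and product rules, $\delta$ multiplies the weight of a homogeneous element by $p$. For the same reason, if $f$ has weight at most $n$, with component $f_n$ in weight $n$, then $\delta(f)-\delta(f_n)$ has weight less than $pn$. Consequently, up to terms of lower weight, the relation $\delta^{r+1}(y)$ is equal to
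\[
h_r := \delta^{r+1}(dw) \in \Lambda[w]^\delta,
\]
which is homogeneous of weight $p^{r+1}$. We can therefore write
\[
h_r = s_rw_{r+1}+t_rw_r^p+g_r,
\]
where $s_r,t_r \in \Lambda$, and $g_r$ lies in the ideal $(w_0,\ldots,w_{r-1})$ of $\Lambda[w_0,\ldots,w_r]$ and has degree less than $p$ in $w_r$. We have $s_0=\phi(d)$ and $t_0=\delta(d)$. Setting $w_0=\cdots=w_r=0$ in the identity $ph_{r+1} = \phi(h_r)-h_r^p$, we find
\[
s_{r+1} = \phi(s_r), \qquad t_{r+1} = \delta(s_r)+p^{p-1}\phi(t_r).
\]
Hence $s_r = \phi^{r+1}(d) \in \fm$. Since $\delta(s_r) = \phi^{r+1}(\delta(d))$, we also get $t_r \equiv 1 \bmod \fm$ from \eqref{dist}.

Modulo $\fm$, then, $h_r$ is a monic polynomial of degree $p$ in $w_r$ over $\mathbb F_p[w_0,\ldots,w_{r-1}]$. So the $m_n$ span the graded ring $\Lambda[w]^\delta/(h_0,h_1,\ldots)$ modulo $\fm$. The weight $n$ part of this ring is a finite $\Lambda$-module, and is thus generated by $m_n$ by Nakayama's lemma. It follows that, in $P$, any monomial of weight $n$ is a multiple of $m_n$ plus terms of lower weight. We conclude by induction on $n$.
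\end{proof}

Consider now the $\delta$-$\Lambda$-algebra $K := \mathbb Q[q]_{(q-1)}$. For $c \in K^\times$, let $v(c)$ be the $p$-adic valuation of the nonzero rational number $c(1)$. An element of $\Lambda \cap K^\times$ is a unit of $\Lambda$ exactly when $v(c)=0$. We write $B_K := K \otimes_\Lambda B$ and put $\delta(z)=0$ in the polynomial ring $B_K[z]$. There is a morphism of $\delta$-$B$-algebras
\begin{equation} \label{emb}
Q \to B_K[z], \quad w \mapsto (z^p-b)/d, \quad z \mapsto z.
\end{equation}
It sends $P$ into $B_K[y]$, where $y=z^p$.

\begin{lem} \label{lead}
Assume that $B$ is a polynomial ring over $\Lambda$, in any set of variables. Then the image of $m_n$ has degree $n$ in $y$, with leading coefficient $\lambda_n \in K^\times$, and
\[
\forall n \geq 1, \quad v(\lambda_n/\lambda_{n-1}) = -v_p(pn).
\]
In particular, $(m_n)$ is a basis of $P$ and the map \eqref{emb} is injective.
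\end{lem}

\begin{proof}
The image of $w_r$ has degree at most $p^r$ in $y$, and its coefficient in this degree is $c_r := \delta^r(1/d)$. We have $v(c_0)=-1$ and $c_{r+1}(1) = (c_r(1)-c_r(1)^p)/p$. By induction, $c_r \in K^\times$, $v(c_r)<0$ and $v(c_{r+1}) = pv(c_r)-1$. Now $\lambda_n = \prod_r c_r^{n_r}$, so that
\[
\frac{\lambda_n}{\lambda_{n-1}} = c_0\prod_{0 \le i<v_p(n)} \frac{c_{i+1}}{c_i^p}.
\]
Each of these $v_p(pn)$ factors has valuation $-1$. The last assertion follows from lemma \ref{span}, because the generators $z^km_n$ of $Q$, for $0 \le k<p$, have distinct degrees $pn+k$ in $z$.
\end{proof}

\begin{prop} \label{key}
For every $(B,b)$, there are $B$-linear twisted derivations $\theta$ of $P$ along $y$ and $\partial$ of $Q$ along $z$ with the following properties.
\begin{enumerate}
\item We have $\theta(y)=d$, $\partial(z)=1$, and $\partial(f)=z^{p-1}\theta(f)$ for $f \in P$.
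\item They commute with base change in $B$ and depend only on $b$ modulo $d$.
\item If $(V,\nabla)$ is $(P,\theta)$ or $(Q,\partial)$, then the $B$-module $V$ has a basis $(e_n)_{n \geq 0}$ with $e_0=1$ and $\nabla(e_{n+1})=e_n$. Given a $B$-algebra map $\pi : V \to B$, we may also require that $\pi(e_n)=0$ for $n>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $B$ is a polynomial ring over $\Lambda$, so that $P \subset Q \subset B_K[z]$. Let $\sigma$ be the $B_K$-algebra automorphism $z \mapsto qz$. It commutes with $\delta$. The operators
\[
\theta := \frac{\sigma-\Id}{(q-1)y} \ \text{ on } B_K[y], \qquad \partial := \frac{\sigma-\Id}{(q-1)z} \ \text{ on } B_K[z]
\]
are twisted derivations and satisfy 1). Put $t := (q-1)y$. Since $\delta(t) = y^p\delta(q-1)$ and $q-1$ divides $\delta(q-1)$, the ideal $tP$ is stable under $\delta$. Hence the elements $f \in P$ such that $\sigma(f) \in f+tP$ form a $\delta$-$B$-subalgebra. It contains $w$, because $\sigma(w)=w+t$, and so it is all of $P$. This shows that $\theta$ preserves $P$. By 1) and the Leibniz rule, $\partial$ preserves $Q$.

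Since $\theta(y^n) = (pn)_qy^{n-1}$, the element $\theta(m_n) \in P$ has degree $n-1$ in $y$ when $n \geq 1$. Thus
\[
\theta(m_n) \in u_nm_{n-1}+\sum_{i<n-1}Bm_i, \qquad u_n = (pn)_q\,\lambda_n/\lambda_{n-1} \in B \cap K = \Lambda.
\]
Lemma \ref{lead} gives $v(u_n)=0$, and therefore $u_n \in \Lambda^\times$. In the same way, up to basis elements of $Q$ of lower degree, $\partial(m_n)$ is $u_nz^{p-1}m_{n-1}$, and $\partial(z^km_n)$ is $(pn+k)_q\,z^{k-1}m_n$ for $0<k<p$. Here again $(pn+k)_q \in \Lambda^\times$. In both cases, if we order the basis by degree as $f_0=1,f_1,f_2,\ldots$, we have
\begin{equation} \label{tri}
\nabla(f_{n+1}) \in \Lambda^\times f_n+\sum_{i<n}Bf_i.
\end{equation}

For a general $(B,b)$, we define $\theta$ and $\partial$ by base change from the free $\delta$-algebra $\Lambda[b]^\delta$. When $B$ is a polynomial ring, this gives back the operators above, by linearity. Assertion 1) and \eqref{tri} are preserved by base change. To compare $b$ with $b+dc$, it is enough to treat $B=\Lambda[b,c]^\delta$, where the formulas for $\theta$ and $\partial$ do not involve $b$. This proves 2).

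Finally, \eqref{tri} shows that $\nabla$ maps $\bigoplus_{n>0}Bf_n$ bijectively onto $V$. Put $e_0 := 1$ and let $e_{n+1}$ be the preimage of $e_n$. Then $e_n \in \Lambda^\times f_n+\sum_{i<n}Bf_i$, so $(e_n)$ is a basis. If $\pi$ is given, we first replace $f_n$ with $f_n-\pi(f_n)$ for $n>0$.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item Presenting a prismatic envelope by the iterates of $\delta$ is a known technique: see \cite{AKN24}, section 3.2, and \cite{Tsu24}, section 2. Bases indexed by $p$-adic digits also occur in \cite{Cha20}, where they are deduced from flatness. Here, counting degrees proves independence, and flatness is a consequence.
\item Jonathan Pridham computes a $\lambda$-ring analog of $Q$ inside a polynomial ring in \cite{Pri19}, lemma 1.5. Obtaining a twisted derivation on an envelope by dividing $\sigma-\Id$ is the method of \cite{BS22}, section 16, and of \cite{MT20}.
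\end{enumerate}
\end{rmks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two coverings of the prismatic site} \label{sec3}

We return to the site $\Prism$ and show that each of the objects $U=A'$ and $U=A$ covers the final object of its topos.

\begin{prop} \label{cop}
For every $B \in \Prism$, the coproduct $B \sqcup U$ exists in $\Prism$. More precisely, if $b \in B$ lifts $\beta(x')$, then
\[
B \sqcup A' = \widehat P \quad (x' \mapsto y) \qquad \text{and} \qquad B \sqcup A = \widehat Q \quad (x \mapsto z).
\]
The map $B \to B \sqcup U$ is a covering, and $B_1 \sqcup U = B_1 \widehat\otimes_B (B \sqcup U)$ for every morphism $B \to B_1$. Moreover, $B \sqcup U$ carries a $B$-linear twisted derivation $\nabla$, which is natural in $B$ and extends that of $U$, and the sequence of $B$-modules
\begin{equation} \label{poinc}
0 \to B \to B \sqcup U \overset{\nabla}{\longrightarrow} B \sqcup U \to 0
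\end{equation}
is split exact.
\end{prop}

\begin{proof}
By proposition \ref{key} and (A), $\widehat P$ and $\widehat Q$ are coverings of $B$, and hence objects of $\Prism$. Let $B \to B_1$ be a morphism in $\Prism$. By (C), a morphism $A' \to B_1$ amounts to an element $y \in B_1$ with $\delta(y)=0$ and $y \equiv b \bmod d$. Since $B_1$ has no $d$-torsion, it amounts to an element $w$ with $\delta(b+dw)=0$, that is, to a $\delta$-$B$-algebra map $\widehat P \to B_1$. By \eqref{root}, extending this morphism to $A$ means choosing $z \in B_1$ with $z^p=y$ and $\delta(z)=0$. This identifies both coproducts and gives the base change formula.

We let $\nabla$ be the completion of the derivation of proposition \ref{key}. By assertion 2) of that proposition, it is independent of $b$ and natural in $B$. By assertion 3), every element of $B \sqcup U$ is uniquely a sum $\sum b_ne_n$ with $b_n \to 0$, and $\nabla$ shifts the coefficients. Hence \eqref{poinc} is split exact.

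Let $i : U \to B \sqcup U$ be the canonical map. The two $R$-algebra maps
\[
a \mapsto i(a)+\nabla(i(a))\epsilon \quad \text{and} \quad a \mapsto i(a)+i(\nabla(a))\epsilon
\]
from $U$ to $(B \sqcup U)[\epsilon]/(\epsilon^2-(q-1)i(u)\epsilon)$ agree modulo $\epsilon$ and on $u$. They are equal by (C), so that $\nabla i = i\nabla$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crystals, connections and cohomology} \label{sec4}

In this section, $\cT$ is a full subcategory of $\Prism$ that contains $U$ and contains every covering of each of its objects. In particular, it is stable under $B \mapsto B \sqcup U$. The pairs $(\cT,U)$ that we have in mind are $(\Prism,A')$, $(\Prism,A)$ and $(\cS,A)$.

\subsection*{Cohomology}

For a presheaf of $R$-modules $G$ on $\cT$, we define a presheaf $L_UG$ by $(L_UG)_B := G_{B \sqcup U}$.

\begin{lem} \label{acyc}
The maps $G_U \to G_{B \sqcup U}$ induce an isomorphism $G_U \simeq \RG(\cT,L_UG)$.
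\end{lem}

\begin{proof}
Let $H$ be the free presheaf of $R$-modules on $\Hom(U,-)$. By Yoneda's lemma and the definition of a coproduct, $L_UG = \mathcal Hom(H,G)$. Hence $\Gamma(\cT,L_UG)=G_U$. Moreover, $L_U$ is right adjoint to the exact functor $H \otimes_R -$, so it preserves injectives. Since $L_U$ and $G \mapsto G_U$ are exact, we conclude by taking an injective resolution of $G$.
\end{proof}

If $E$ is a crystal, then $(L_UE)_B = E_B \otimes_B (B \sqcup U)$. Tensoring \eqref{poinc} with $E_B$, and still writing $\nabla$ for $\Id \otimes \nabla$, we get an exact sequence of presheaves
\begin{equation} \label{res}
0 \to E \to L_UE \overset{\nabla}{\longrightarrow} L_UE \to 0.
\end{equation}
We \emph{define} $\nabla_M$ to be the endomorphism induced by $\nabla$ on $M := E_U = \Gamma(\cT,L_UE)$. Lemma \ref{acyc} then gives at once:

\begin{prop} \label{coh}
For $E \in \Cr(\cT)$, there is a natural isomorphism
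\[
\RG(\cT,E) \simeq \big[M \overset{\nabla_M}{\longrightarrow} M\big].
\]
\end{prop}

\begin{rmk}
The functor $L_U$ is the linearization familiar from crystalline cohomology (\cite{BO78}, section 6), and resolutions like \eqref{res} are used in \cite{GLQ23} and \cite{Tsu24}. We need no calculus of differential operators because the connection is defined from the resolution.
\end{rmk}

\subsection*{Taylor expansion}

Let $D := U \sqcup U$, with its two maps $i_0,i_1 : U \to D$ and its codiagonal $\pi : D \to U$. We apply proposition \ref{cop} with the first factor as $B$. Thus $D$ is a $U$-module through $i_0$, the derivation $\nabla$ is $U$-linear, and $\nabla i_1 = i_1\nabla$. We choose the basis $(e_n)$ with $\pi(e_n)=0$ for $n>0$. If $M$ is a finite projective $U$-module, then
\begin{equation} \label{taylor}
\forall f \in M \otimes_U D, \quad f = \sum_{n \geq 0} \pi(\nabla^nf) \otimes e_n \quad \text{and} \quad \pi(\nabla^nf) \to 0.
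\end{equation}
Base change along $i_1$ identifies $D \sqcup U$ with $D \,\widehat\otimes_{i_1,U}\, D$, and its derivation with $\Id \otimes \nabla$. So \eqref{taylor} also holds in $M \otimes_U (D \sqcup U)$, with $\pi$ and $\nabla$ acting on the last factor. The map $\mu := i_0 \sqcup \Id : D \to D \sqcup U$ commutes with $\nabla$ by naturality, and $(\Id \otimes \pi)\mu = \Id$.

\begin{thm} \label{equiv}
The functor $E \mapsto (M,\nabla_M)$ is an equivalence $\Cr(\cT) \simeq \MIC(U)$.
\end{thm}

\begin{proof}
For a crystal $E$, the morphism $i_1$ induces an $i_1$-semilinear map $\tau : M \to E_D = M \otimes_U D$ such that
\begin{equation} \label{strat}
\pi\tau = \Id \quad \text{and} \quad (\tau \otimes \Id)\tau = (\Id \otimes \mu)\tau.
\end{equation}
By descent, $E \mapsto (M,\tau)$ is an equivalence between crystals and finite projective $U$-modules with such a map. Indeed, pulling back the linearization of $\tau$ gives, for any two morphisms $f,g : U \to B$, a linear map $\tau_{f,g} : g^*M \to f^*M$, and \eqref{strat} says that $\tau_{f,f}=\Id$ and $\tau_{f,g}\tau_{g,h}=\tau_{f,h}$. This is the same as a crystal on the objects of $\cT$ that receive a morphism from $U$. By (B), it extends uniquely to $\cT$ along the functorial coverings $B \to B \sqcup U$.

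Let $E$ be a crystal. By the definition of $\nabla_M$, we have $\nabla\tau = \tau\nabla_M$. For $a \in U$ and $s \in M$, it follows that
\[
\nabla_M(as) = \pi\nabla\big(i_1(a)\tau(s)\big) = \nabla(a)s+\sigma(a)\nabla_M(s).
\]
Moreover, \eqref{taylor} shows that $\nabla_M^n(s) \to 0$ and that
\begin{equation} \label{tau}
\tau(s) = \sum_{n \geq 0} \nabla_M^n(s) \otimes e_n.
\end{equation}
Thus $(M,\nabla_M) \in \MIC(U)$. By \eqref{tau}, a $U$-linear map is compatible with $\tau$ if and only if it is compatible with $\nabla_M$. Our functor is therefore fully faithful.

Conversely, let $(M,\nabla_M) \in \MIC(U)$ and define $\tau$ by \eqref{tau}. Then $\pi\tau=\Id$ and $\nabla\tau=\tau\nabla_M$. The difference $c(a,s) := \tau(as)-i_1(a)\tau(s)$ satisfies $\pi c(a,s)=0$, and the Leibniz rules give
\[
\nabla c(a,s) = c(\nabla(a),s)+c(\sigma(a),\nabla_M(s)).
\]
By induction, $\pi\nabla^nc(a,s)=0$ for all $n$, $a$ and $s$. Hence $c=0$ by \eqref{taylor}, and $\tau$ is $i_1$-semilinear. Next, both $(\tau \otimes \Id)\tau$ and $(\Id \otimes \mu)\tau$ intertwine $\nabla_M$ with $\nabla$, and both become $\tau$ after applying $\pi$ to the last factor. They are equal, again by \eqref{taylor}. So $(M,\tau)$ comes from a crystal, whose connection is $\pi\nabla\tau=\nabla_M$.
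\end{proof}

\begin{rmk}
This is the functor considered in \cite{GLQ23}. To see it, note that $D$ and $(e_n)$ come by completed base change from $B=\Lambda[u]$. There, the conditions $e_0=1$, $\nabla(e_{n+1})=e_n$ and $\pi(e_{n+1})=0$ have a unique solution in polynomials, namely
\[
e_n = \frac{\prod_{i<n}(y-q^{pi}x')}{d^n\,(n)_{q^p}!} \quad \text{for } U=A', \qquad e_n = \frac{\prod_{i<n}(z-q^{i}x)}{(n)_{q}!} \quad \text{for } U=A.
\]
So $D$ is the completed ring of twisted divided polynomials of level $-1$ or $0$, and $\nabla_M$ is the coefficient of $e_1$ in the stratification. These formulas play no role in the proofs.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison} \label{sec5}

We can now prove theorem 5.5 of \cite{GLQ23}, together with its compatibility with cohomology. By lemma \ref{nyg}, we may view a $q$-crystal as a crystal on $\cS$. Its value on $(A,\mathfrak a)$ then carries the twisted connection of section \ref{sec4}.

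\begin{thm}[Gros--Le Stum--Quir\'os] \label{main}
Let $(R,\mathfrak r) \to (A,\mathfrak a)$ be a morphism of (complete bounded) $q$-PD-pairs and $x$ a topologically \'etale coordinate on $A$ with $\delta(x)=0$. Let $\Prism$ be the prismatic site of $\mathcal X'/R$ and $\qCRIS$ the $q$-crystalline site of $\mathcal X/R$.
\begin{enumerate}
\item The following square commutes up to a natural isomorphism, and its four arrows are equivalences:
\[
\xymatrix@C=3.5pc{
\Cr(\Prism) \ar[r]^-{C^{-1}} \ar[d] & \Cr(\qCRIS) \ar[d] \\
\MIC(A') \ar[r]^-{F^*} & \MIC(A).
}
\]
\item Let $E \in \Cr(\Prism)$, $M' := E_{A'}$ and $M := A \otimes_{A'} M'$, and write $F(s) := 1 \otimes s$ for $s \in M'$. There is a natural commutative square of isomorphisms in the derived category of $R$-modules:
\[
\xymatrix@C=5pc{
\RG(\Prism,E) \ar[r]^-{C^{-1}} \ar[d] & \RG(\qCRIS,C^{-1}E) \ar[d] \\
{[\theta_{M'} : M' \to M']} \ar[r]^-{(F,\,x^{p-1}F)} & {[\partial_M : M \to M].}
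}
\]
\end{enumerate}
\end{thm}

\begin{proof}
We apply theorem \ref{equiv} and proposition \ref{coh} three times. For $(\Prism,A')$, they give the left vertical arrows. For $(\cS,A)$, together with lemma \ref{nyg}, they give the right vertical arrows. For $(\Prism,A)$, they give an equivalence $\Cr(\Prism) \simeq \MIC(A)$ and an isomorphism $\RG(\Prism,E) \simeq [\partial_M : M \to M]$, where $M=E_A$. The resolution \eqref{res} for $(\Prism,A)$ restricts to the one for $(\cS,A)$, so these are the composites of the top and right arrows. Hence the top arrows are an equivalence and an isomorphism.

It remains to show that the squares commute, since the assertions on the bottom arrows will follow. Let $F : L_{A'}E \to L_AE$ be induced by the maps $B \sqcup A' \to B \sqcup A$. Assertion 1) of proposition \ref{key} gives a morphism of resolutions on $\Prism$:
\[
\xymatrix{
0 \ar[r] & E \ar[r] \ar@{=}[d] & L_{A'}E \ar[r]^-{\theta} \ar[d]^{F} & L_{A'}E \ar[r] \ar[d]^{z^{p-1}F} & 0 \\
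0 \ar[r] & E \ar[r] & L_{A}E \ar[r]^-{\partial} & L_{A}E \ar[r] & 0.
}
\]
Recall that $z$ is the image of $x$ in $B \sqcup A$. Taking global sections, we obtain $\partial_MF = x^{p-1}F\theta_{M'}$. This is \eqref{raise}, so the first square commutes. Applying $\RG(\Prism,-)$ to the same diagram shows that the second one does too.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item To compute $q$-crystalline cohomology, section 6 of \cite{GLQ23} assumes that $q-1 \in \mathfrak r$, and requires $B/(q-1)B$ to be $p$-torsion free for all $q$-PD-pairs, including $(A,\mathfrak a)$. We needed neither condition, but the proof also applies to this smaller site. Indeed, the condition on $B$ passes to any covering $B_1$, because $\mathrm{Tor}_1^B(B_1,B/\fm B)=0$. The objects of $\cS$ that satisfy it therefore form a category $\cT$ as in section \ref{sec4}. Lemma \ref{nyg} is unaffected, since $C$ and $N$ do not change the rings.
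\item The map $(F,x^{p-1}F)$ is a quasi-isomorphism for any complete $M'$ with a topologically quasi-nilpotent twisted connection, projective or not. As in section 6 of \cite{GLQ23}, this map is injective by \eqref{root}, and its cokernel is the direct sum of the complexes $[(k)_q+q^kx'\theta_{M'} : M' \to M']$ for $0<k<p$. Modulo $\fm$, the operator $\theta_{M'}$ commutes with $x'$ and is locally nilpotent. Hence $x'\theta_{M'}$ is locally nilpotent modulo every power of $\fm$. Since $(k)_q$ is a unit, a geometric series inverts each differential.
\end{enumerate}
\end{rmks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
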